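\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Ears of augmented Bergman complexes]
{The ears of the augmented Bergman complex of a matroid are hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
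Athanasiadis and Ferroni showed that the augmented Bergman complex of a
matroid has a convex ear decomposition, so that it is doubly
Cohen--Macaulay and its $h$-vector is top-heavy. We give a short proof of
their theorem which uses no shellings and no facts about ordinary Bergman
complexes. Each basis carries a complete fan. One basis exchange shows that
the part of this fan covered by earlier bases is a union of convex cones
with a common interior point, and an explicit shear then turns the
remaining part into a half-space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The independent sets of a matroid form its \emph{independence complex}, and
the chains in the proper part of its lattice of flats form its
\emph{Bergman complex}. Inequalities for the face numbers of both can be
obtained from \emph{convex ear decompositions}, which build a complex from
the boundary of a polytope by attaching balls along their boundaries. Chari
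\cite{Ch97} constructed such decompositions for independence complexes of
matroids without coloops, and Nyman and Swartz \cite{NS04} did so for
Bergman complexes. This note is about a complex of Braden, Huh, Matherne,
Proudfoot and Wang \cite{BHMPW} whose faces combine an independent set with
a chain of flats.

We fix a matroid $\M$ of rank $d$ on $E=\{1,2,\dots,n\}$; loops and
parallel elements are allowed. The symbol $\subset$ means strict inclusion.

\begin{definition} \label{def:augmented}
Take a symbol $u_i$ for each $i\in E$ and a symbol $v_F$ for each flat
$F\ne E$. The \emph{augmented Bergman complex} $\Delta_\M$ consists of all
sets
\[ \{u_i : i\in S\}\cup\{v_{F_1},\dots,v_{F_k}\}, \qquad k\ge 0, \]
in which $S$ is independent and $F_1\subset\cdots\subset F_k$ are proper
flats containing $S$.
\end{definition}

This complex is known to be shellable \cite{BKR22} and even vertex
decomposable \cite{Je23}. Our purpose is to give a simple proof of the
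following result.

\begin{theorem}[Athanasiadis--Ferroni \cite{AF26}] \label{thm:main}
For every matroid $\M$ of rank $d$, the complex $\Delta_\M$ admits a convex
ear decomposition. Consequently, it is doubly Cohen--Macaulay and its
$h$-vector satisfies
\begin{equation} \label{eq:top-heavy}
h_0\le h_1\le\cdots\le h_{\lfloor d/2\rfloor}
\qquad\text{and}\qquad h_i\le h_{d-i}\quad (0\le i\le d/2).
\end{equation}
\end{theorem}

The proof in \cite{AF26} covers $\Delta_\M$ by polytopal spheres
$\Omega_B$, one for each basis $B$, listed lexicographically. The
difficulty is to see that each sphere adds a ball, attached along its
boundary. For this, \cite{AF26} separates the bases which contain a broken
circuit from those which do not, and combines the analysis of the Bergman
complex in \cite{NS04}, Bj\"orner's shellings of order ideals in the weak
order \cite{Bj84}, a lemma which lifts shellings to the augmented setting,
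and a passage from a ball in a sphere to its complement. Coron, Ferroni and
Li \cite{CFL26} have since obtained Theorem~\ref{thm:main} as a special
case of a theorem on nested set complexes, by extending the decomposition
of \cite{NS04} to arbitrary building sets.

We keep the spheres and the order of \cite{AF26}, but need none of the
other ingredients. Instead, we view $\Omega_B$ as a complete fan in $\RR^B$
and observe that its intersection with the earlier spheres is a union of
convex cones, all having the point $(-b)_{b\in B}$ in their interior. The
rest of the fan therefore lies on one side of the graph of a function, and
this identifies the ear and its boundary at the same time.

Some ideas in the argument come from tropical geometry. Feichtner and
Sturmfels \cite{FS05} described the part of a Bergman fan which belongs to
a basis by means of fundamental circuits. Rinc\'on \cite[Section~2]{Ri13}
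assigned each point of that fan to its lexicographically first basis of
maximum weight, and the inequalities in Proposition~\ref{prop:cones} are a
close relative of his condition that a preference function be regressive.
Our contribution is to notice the common interior point and to deduce the
ear decomposition from it.

Section~\ref{sec:complexes} recalls definitions, proves an elementary lemma
on unions of cones and describes the spheres $\Omega_B$.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main},
followed by an example and two remarks.

\section{Simplicial complexes, fans and matroids}
\label{sec:complexes}

This section fixes terminology and establishes two preliminary lemmas. Our
references for standard facts on simplicial complexes, polytopes and
matroids are \cite{Sta96}, \cite{Zi95} and \cite{Oxl11}, respectively.

\subsection{Convex ear decompositions}

Call a simplicial complex a \emph{polytopal $(d-1)$-sphere} if it is
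isomorphic to the boundary complex of a simplicial $d$-polytope. Subcomplexes
$\Delta_1,\dots,\Delta_m$ of a $(d-1)$-dimensional complex $\Delta$ form a
\emph{convex ear decomposition} if
\begin{itemize}
\item[(i)] their union is $\Delta$;
\item[(ii)] $\Delta_1$ is a polytopal $(d-1)$-sphere, while every other
$\Delta_k$ is a $(d-1)$-ball and a proper subcomplex of some polytopal
$(d-1)$-sphere;
\item[(iii)] $\Delta_k\cap(\Delta_1\cup\cdots\cup\Delta_{k-1})
=\partial\Delta_k$ for all $k\ge2$.
\end{itemize}
The \emph{$h$-vector} of $\Delta$ is given by
$\sum_i h_it^i=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}$. One
calls $\Delta$ \emph{doubly Cohen--Macaulay} if $\Delta$ and all its
single-vertex deletions are Cohen--Macaulay of dimension $d-1$. As in
\cite{AF26}, the second sentence of Theorem~\ref{thm:main} follows from the
first by a general result, which we use for no other purpose.

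\begin{theorem}[{\cite[Corollary~2]{Ch97}, \cite[Theorem~4.1]{Sw06}}]
\label{thm:consequences}
If a $(d-1)$-dimensional simplicial complex has a convex ear decomposition,
then it satisfies \eqref{eq:top-heavy} and is doubly Cohen--Macaulay.
\end{theorem}

\subsection{Fans}

To realize a finite simplicial complex $\Omega$ as a \emph{complete fan} in
$\RR^d$ is to assign vectors to its vertices so that every $x\in\RR^d$ is,
in exactly one way, a combination with positive coefficients of the vectors
of a face. We denote this face by $\sigma(x)$; thus
$\sigma(0)=\varnothing$. For a subcomplex $\Gamma$ we set
\[ \cone(\Gamma)=\{x\in\RR^d:\sigma(x)\in\Gamma\}. \]
The space of rays from the origin in $\cone(\Gamma)$ is a geometric
realization of $\Gamma$. The next lemma is proved by the familiar device of
flattening the graph of a function.

\begin{lemma} \label{lem:hemisphere}
Let $\Omega$ be realized as a complete fan in $\RR^d$, and let $\Gamma$ be
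a subcomplex. Suppose that $\cone(\Gamma)=K_1\cup\cdots\cup K_r$, where
$r\ge1$ and the $K_i\ne\RR^d$ are convex polyhedral cones with a common
interior point $q$. Then the complex $\Lambda$ generated by the faces in
$\Omega\sm\Gamma$ is a $(d-1)$-ball, $\Lambda\ne\Omega$, and
$\partial\Lambda=\Lambda\cap\Gamma$.
\end{lemma}

\begin{proof}
Write $K_i=\{x:\ell_{ij}(x)\ge0\text{ for all }j\}$, using a finite
nonempty family of nonzero linear forms. These are positive at $q$, so we
may assume that $\ell_{ij}(q)=1$. The continuous function
$\varphi=\max_i\min_j\ell_{ij}$ then satisfies
\[ \cone(\Gamma)=\{\varphi\ge0\} \qquad\text{and}\qquad
   \varphi(x+tq)=\varphi(x)+t \quad (t\in\RR). \]
Let $\ell$ be any one of the forms $\ell_{ij}$. Since $\varphi-\ell$ is
constant on lines parallel to $q$, the shear
\[ \Phi(x)=x+\bigl(\varphi(x)-\ell(x)\bigr)\,q \]
is a homeomorphism of $\RR^d$, with inverse
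$x\mapsto x-(\varphi(x)-\ell(x))q$. We have $\ell\circ\Phi=\varphi$, so
$\Phi$ maps $\cone(\Gamma)$ onto $\{\ell\ge0\}$. Now $\cone(\Lambda)$ is
the closure of the complement of $\cone(\Gamma)$. Hence $\Phi$ maps
$\cone(\Lambda)$ onto $\{\ell\le0\}$ and $\cone(\Lambda\cap\Gamma)$ onto
$\{\ell=0\}$. As $\Phi$ commutes with multiplication by positive scalars,
it induces a homeomorphism of the sphere of rays, which takes $\Lambda$ to
a closed hemisphere and $\Lambda\cap\Gamma$ to its equator.
\end{proof}

\subsection{Matroids}

Assume that $d\ge1$, and let $B$ be a basis of $\M$. We write $\overline T$
for the flat spanned by a set $T$, and note that $\overline T\cap B=T$ for
$T\subseteq B$. For $a\in E\sm B$, define $C_a\subseteq B$ by the condition
that $C_a\cup\{a\}$ is the unique circuit in $B\cup\{a\}$. Then
$(B\sm\{b\})\cup\{a\}$ is a basis for each $b\in C_a$, and
\begin{equation} \label{eq:circuit}
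a\in\overline T \iff C_a\subseteq T \qquad (T\subseteq B).
\end{equation}

Following \cite{AF26}, let $\Omega_B$ be the subcomplex of $\Delta_\M$
induced on the vertices $u_b$ with $b\in B$ and $v_{\overline T}$ with
$T\subset B$. Its faces are the sets
\begin{equation} \label{eq:face}
\{u_b:b\in S\}\cup\{v_{\overline{T_1}},\dots,v_{\overline{T_k}}\},
\qquad S\subseteq T_1\subset\cdots\subset T_{k+1}=B,\quad k\ge0.
\end{equation}
Let $\be_b$, for $b\in B$, be the unit vectors of $\RR^B$, and put
$\be_T=\sum_{b\in T}\be_b$. The fan in the next lemma is the well-known
normal fan of the stellohedron; see \cite{BHMPW} and
\cite[Section~10.4]{PRW08}. We include a proof for completeness.

\begin{lemma} \label{lem:fan}
The assignment $u_b\mapsto\be_b$, $v_{\overline T}\mapsto-\be_{B\sm T}$
realizes $\Omega_B$ as a complete fan in $\RR^B$, and $\Omega_B$ is a
polytopal $(d-1)$-sphere.
\end{lemma}

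\begin{proof}
The vectors of the face \eqref{eq:face} are linearly independent, and $x$
is a positive combination of them exactly when
\begin{equation} \label{eq:levels}
x_b>0 \text{ on } S,\qquad x_b=0 \text{ on } T_1\sm S,\qquad
x_b=t_j \text{ on } T_{j+1}\sm T_j \quad (1\le j\le k)
\end{equation}
for some $0>t_1>\cdots>t_k$. Each $x$ has this form for exactly one face
$\sigma(x)$, which records the signs of the coordinates of $x$ and the
relative order, with ties, of the negative ones. The same information is
recorded by the faces on which $\langle x,\cdot\rangle$ is maximized in the
segments $\conv(0,-\be_b)$ and the triangles $\conv(0,-\be_b,-\be_c)$, for
distinct $b,c\in B$. So our fan is the normal fan of the Minkowski sum of
all these segments and triangles, and $\Omega_B$ is the boundary complex of
the dual polytope.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

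In this section we find the faces which $\Omega_B$ shares with earlier
spheres and then apply Lemma~\ref{lem:hemisphere}. Bases are ordered
lexicographically: $A\prec B$ if the least element of their symmetric
difference lies in $A$. Fix a basis $B$ other than the first, and let
\[ \Gamma_B=\Omega_B\cap\bigcup_{A\prec B}\Omega_A. \]
An \emph{exchange pair} for $B$ is a pair $(a,b)$ with $a\in E\sm B$,
$b\in C_a$ and $a<b$.

\begin{lemma} \label{lem:exchange}
A face $\sigma\in\Omega_B$ lies in $\Gamma_B$ if and only if, for some
exchange pair $(a,b)$,
\begin{equation} \label{eq:old}
u_b\notin\sigma, \quad\text{and}\quad
b\in F\Rightarrow a\in F \ \text{ for all } v_F\in\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:old} holds. The basis $A=(B\sm\{b\})\cup\{a\}$
precedes $B$ and contains every $i$ with $u_i\in\sigma$. For $v_F\in\sigma$
we have $|A\cap F|\ge|B\cap F|=\rk(F)$, so $A\cap F$ spans $F$. Thus
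$\sigma\in\Omega_A$.

For the converse we follow the usual proof of symmetric basis exchange. Let
$\sigma\in\Omega_A$ with $A\prec B$, let $a\in A\sm B$ be the least element
of the symmetric difference, and put $H=\overline{A\sm\{a\}}$. Since $a$
lies in $\overline{C_a}$ but not in $H$, there exists $b\in C_a\sm H$. Then
$b\in B\sm A$, so $a<b$ and $u_b\notin\sigma$. If $v_F\in\sigma$ and
$a\notin F$, then $F$ is spanned by a subset of $A\sm\{a\}$. Hence
$F\subseteq H$ and $b\notin F$.
\end{proof}

\begin{proposition} \label{prop:cones}
In the fan of Lemma~\ref{lem:fan}, the set $\cone(\Gamma_B)$ is the union,
over all exchange pairs $(a,b)$, of the convex cones
\[ K_{a,b}=\{x\in\RR^B: x_b\le0,\ \text{and}\ x_b\le x_c
   \text{ for all } c\in C_a \text{ with } c<b\}. \]
\end{proposition}

\begin{proof}
Write $\sigma(x)$ in the form \eqref{eq:face}. By \eqref{eq:levels}, we
have $u_b\notin\sigma(x)$ exactly when $x_b\le0$, and in that case the
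smallest of $T_1,\dots,T_{k+1}$ which contains $b$ is
$\{c\in B:x_c\ge x_b\}$. In view of \eqref{eq:circuit}, condition
\eqref{eq:old} for $\sigma(x)$ therefore reads
\begin{equation} \label{eq:old-x}
x_b\le0,\quad\text{and}\quad x_b\le x_c \ \text{ for all } c\in C_a.
\end{equation}
This implies that $x\in K_{a,b}$. Conversely, given $x\in K_{a,b}$, choose
$b'\in C_a$ with $b'\ge b$ and $x_{b'}$ as small as possible. Then $(a,b')$
is an exchange pair and, since $x_{b'}\le x_b$, it satisfies
\eqref{eq:old-x}. The result follows from Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=0$, then $\Delta_\M=\{\varnothing\}$ is the boundary complex of a
point. Let $d\ge1$, and let $B_1\prec\cdots\prec B_m$ be the bases. The
polytopal spheres $\Omega_{B_i}$ cover $\Delta_\M$: for a face as in
Definition~\ref{def:augmented}, extend $S$ successively to bases of
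$F_1,\dots,F_k$ and $E$.

Let $\Delta_1=\Omega_{B_1}$. For $k\ge2$ and $B=B_k$, let $\Delta_k$ be
generated by the faces in $\Omega_B\sm\Gamma_B$. There is at least one cone
in Proposition~\ref{prop:cones}, because $0\in\cone(\Gamma_B)$. None of
these cones is $\RR^B$, and the point
\[ q=(-b)_{b\in B} \]
satisfies all of their defining inequalities strictly. By
Lemma~\ref{lem:hemisphere}, $\Delta_k$ is a $(d-1)$-ball, properly
contained in $\Omega_B$, with boundary $\Delta_k\cap\Gamma_B$. This gives
condition (ii). By induction,
$\Delta_1\cup\cdots\cup\Delta_k=\Omega_{B_1}\cup\cdots\cup\Omega_{B_k}$ for
all $k$. This gives (i), and also (iii), since
\[ \Delta_k\cap(\Delta_1\cup\cdots\cup\Delta_{k-1})
   =\Delta_k\cap\Gamma_{B_k}=\partial\Delta_k. \]
Theorem~\ref{thm:consequences} supplies the remaining assertions.
\end{proof}

\begin{example}
The uniform matroid $\U_{2,3}$ has bases $12\prec13\prec23$, and
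$\Delta_1$ is the pentagon with consecutive vertices
$u_1,u_2,v_2,v_\varnothing,v_1$. For $B=13$ the only cone is
$K_{2,3}=\{x_3\le0,\ x_3\le x_1\}$, and the ear $\Delta_2$ is the path
$u_1,u_3,v_3,v_\varnothing$. For $B=23$ the cones are $K_{1,2}=\{x_2\le0\}$
and $K_{1,3}=\{x_3\le0,\ x_3\le x_2\}$. They cover everything but the open
positive quadrant, so $\Delta_3$ is the edge $\{u_2,u_3\}$.
\end{example}

\begin{remark}
In the arXiv version of \cite[Section~3]{AF26}, the intersection which we
call $\Gamma_B$ is described by a condition on the flats of a facet alone.
That description has to be amended to take the independent set into
account, as \eqref{eq:old} does. For instance, $\U_{2,3}\oplus\U_{1,1}$ has
bases $124\prec134\prec234$. The facet $\{u_2,u_3,v_{123}\}$ of
$\Omega_{234}$ lies in no earlier sphere, although the vertex $v_{123}$
lies in both. As the proof above shows, the spheres and the order chosen in
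\cite{AF26} do give a convex ear decomposition.
\end{remark}

\begin{remark}
The argument also gives the theorem of Nyman and Swartz \cite{NS04}.
Deleting the vertices $u_i$ and $v_{\overline\varnothing}$ turns
$\Delta_\M$ into the Bergman complex, and $\Omega_B$ into the sphere
realized by the normal fan of the permutohedron in $\RR^B/\RR\be_B$.
Proposition~\ref{prop:cones} holds there, with the same proof, once the
inequality $x_b\le0$ is dropped. If some exchange pair has $b=\min C_a$,
that is, if $B$ contains a broken circuit, then $K_{a,b}$ is the whole
space and $B$ contributes nothing. Otherwise Lemma~\ref{lem:hemisphere}
applies, with the image of the same point $q$.
\end{remark}

\end{document}
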